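\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\CDG}{\mathrm{CDG}}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title[Circuits, chords, and universal Gr\"obner bases]{Circuits, chords, and universal Gr\"obner bases for matrix Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the Schubert polynomials of $w$ and $w^{-1}$ have no coefficient larger than $1$, Huang and Larson found a universal Gr\"obner basis for the ideal of the matrix Schubert variety of $w$ and computed its fine Schubert polynomial. We give a short proof of their theorem, which needs no classification of these permutations. The hypothesis makes each circuit polynomial linear in every row and column that it involves. We deduce that each circuit either comes from a minor or splits along a chord into a minor and a smaller circuit. We also give a counting proof of their criterion for universal Gr\"obner bases.
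\end{abstract}
\subjclass[2020]{Primary: 14M15, 13P10, 14M12, 05B35}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Given $w\in S_n$, set $r_{p\times q}(w)=\#\{i\le p: w(i)\le q\}$. The matrix Schubert variety $X_w\subset\mathbb{A}^{n^2}$ consists of the complex $n\times n$ matrices whose northwest $p\times q$ submatrix has rank at most $r_{p\times q}(w)$ for all $p$ and $q$. The minors expressing these conditions generate its ideal $I_w$ \cite{Ful92}, and they are a Gr\"obner basis for antidiagonal term orders \cite{KM05}.

It is harder to find a \emph{universal} Gr\"obner basis, meaning one that works for all term orders at once. The classical examples are for maximal minors \cite{BZ93,SZ93} and for $2\times 2$ minors \cite[Propositions 4.11 and 8.11]{Stu96}. Huang and Larson \cite{HL24} extended both to a large family of matrix Schubert varieties. The purpose of this paper is to give a short proof of their theorem. We keep their terminology, and we begin with their general criterion.

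\medskip

Let $X\subset \mathbb{A}^N$ be a closed subscheme with ideal $I_X\subset\CC[a_1,\dotsc,a_N]$. For $U\subset[N]$, write $\CC[U]=\CC[a_i:i\in U]$, with fraction field $\CC(U)$. Call $U$ \textbf{independent} if $I_X\cap\CC[U]=0$. The \textbf{degree} of the projection $X\to\mathbb{A}^U$ is the dimension of $\CC[X]\otimes_{\CC[U]}\CC(U)$ over $\CC(U)$; it is zero exactly when $U$ is dependent. If $X$ is pure dimensional, the class of its closure $\overline X$ in $(\mathbb{P}^1)^N$ is recorded by the \textbf{fine multidegree polynomial}
$$\mathfrak{F}_{\overline X}(z)=\sum_{|U|=\dim X}\deg(X\to\mathbb{A}^U)\,z^{U^c},\qquad\text{where } z^{U^c}=\prod_{i\notin U}z_i.$$

The \textbf{spread} $\spr(f)$ of a polynomial is the set of indices of the variables occurring in it, and $f$ is \textbf{squarefree-supported} if its degree in each variable is at most $1$. The subsets of $[N]$ containing none of $\spr(f_1),\dotsc,\spr(f_r)$ form a simplicial complex $\Delta(f_1,\dotsc,f_r)$.

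\begin{theorem}[{\cite[Theorems 1.1 and 2.7]{HL24}}]\label{thm:criterion}
Suppose that $f_1,\dotsc,f_r\in I_X$ are nonzero and squarefree-supported, and that every facet of $\Delta(f_1,\dotsc,f_r)$ is independent. Then the $f_k$ form a universal Gr\"obner basis for $I_X$, and $X\to\mathbb{A}^U$ has degree $1$ for every facet $U$.
\end{theorem}

In this situation a set of size $\dim X$ is either a facet or dependent, so $\mathfrak{F}_{\overline X}(z)$, when defined, has only $0$ and $1$ as coefficients. Duff, Kendrick, and Thomas \cite[Section 3]{DKT25} reproved the Gr\"obner basis statement for irreducible varieties, using a lemma of \cite{HL24} on lifts of simplicial complexes. We prove the general case by counting monomials in a box.

\subsection{The theorem of Huang and Larson}

Let $A=(a_{i,j})$ be the generic $n\times n$ matrix, with northwest submatrices $A_{p\times q}$. The \textbf{essential set} of $w$ consists of the $(p,q)\in[n-1]^2$ with $w(p)>q\ge w(p+1)$ and $w^{-1}(q)>p\ge w^{-1}(q+1)$. The \textbf{Fulton generators} are the minors of $A_{p\times q}$ of size $r_{p\times q}(w)+1$, for $(p,q)$ in the essential set.

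Let $\dom(w)=\{(i,j):a_{i,j}\in I_w\}$. In each Fulton generator of size at least $2$, set the variables indexed by $\dom(w)$ to zero, and keep the result if it is irreducible. These polynomials and the variables indexed by $\dom(w)$ make up the set $\CDG(w)$ of \textbf{CDG generators} \cite{HPW22,HL24}.

If $e\in[n]^2$ and $f_k=a_eg_k+r_k$ for $k=1,2$, where $g_k$ and $r_k$ do not involve $a_e$, put
$$\mathrm{merge}_e(f_1,f_2)=f_1g_2-f_2g_1=r_1g_2-r_2g_1.$$
Call this merge \textbf{admissible} if $\spr(f_1)\cap\spr(f_2)=\{e\}$ and the only row and column meeting both spreads are those of $e$. Let $\mathcal{R}_w\subset I_w$ be the smallest set that contains $\CDG(w)$ and contains every nonzero admissible merge of an $f_1\in\mathcal{R}_w$ with an $f_2\in\CDG(w)$. The \textbf{fine Schubert polynomial} $\mathfrak{F}_w(z)$ is the fine multidegree polynomial of $X_w$, and $\mathfrak{S}_w(x)$ is the usual Schubert polynomial.

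\begin{theorem}[{\cite[Theorem 1.8]{HL24}}]\label{thm:main}
Suppose that every coefficient of $\mathfrak{S}_w(x)$ and of $\mathfrak{S}_{w^{-1}}(x)$ is $0$ or $1$. Then every facet $U$ of $\Delta(f:f\in\mathcal{R}_w)$ has $n^2-\ell(w)$ elements, the coefficient of $z^{U^c}$ in $\mathfrak{F}_w(z)$ is $1$ for each such $U$, and $\mathcal{R}_w$ is a universal Gr\"obner basis for $I_w$.
\end{theorem}

The proof in \cite{HL24}, which is the only earlier one we know, starts from the classification of zero-one Schubert polynomials in \cite{FMS21}. It describes the Rothe diagrams of the permutations avoiding thirteen patterns, uses intersection theory to compare fine Schubert polynomials under five operations on permutations, and combines these in an induction with several cases.

Our proof uses none of these steps, and $w$ stays fixed throughout. Its only inputs from Schubert calculus are Fulton's description of $I_w$ and the Knutson--Miller formula for its multidegree. Both hold for all permutations, and they are stated in Section~\ref{sec:tools}.

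\subsection{Circuits and chords}

A \textbf{circuit} of $X_w$ is a minimal dependent subset of $[n]^2$. It supports an irreducible relation, its \emph{circuit polynomial}, which is unique up to a scalar. As in \cite{HL24}, the problem is to show that $\mathcal{R}_w$ accounts for every circuit.

Our model is the variety of matrices of rank at most $1$. Its circuits are the cycles of a complete bipartite graph, and any cycle of length greater than $4$ has a chord which cuts off a $4$-cycle. In general, the $4$-cycles are replaced by \textbf{blocks}, that is, sets of the form $(P\times Q)\setminus\dom(w)$ with $P,Q\subset[n]$. We show that for every circuit $C$ there is a block $B$ which is a circuit and has at most one element outside $C$. If $B\ne C$, then this element is a chord along which $B$ can be cut off.

\begin{example}
Take $w=426153$, as in \cite[Example 1.7]{HL24}. In the first five rows and columns, mark $\dom(w)$ by zeros and a circuit $C$ by bullets:
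$$\begin{pmatrix}
0&0&0&\bullet&\bullet\\
0&\bullet&\cdot&\bullet&\bullet\\
0&e&\bullet&\bullet&\bullet\\
\bullet&\bullet&\bullet&\cdot&\cdot\\
\bullet&\bullet&\bullet&\cdot&\cdot
\end{pmatrix}.$$
The block in rows $1,2,3$ and columns $2,4,5$ has only $e$ outside $C$. Cutting it off leaves the circuit in rows $3,4,5$ and columns $1,2,3$.
\end{example}

Circuit polynomials go back to Dress and Lov\'asz \cite{DL87}; see \cite{RST20} for an introduction. Mali\'c and Streinu \cite{MS23} obtain the circuit polynomials of the planar rigidity matroid from resultants of smaller ones, and our induction has the same outline. Our starting point, the linearity of circuit polynomials in rows and columns (Proposition~\ref{prop:linear}), also follows from work of Brion \cite{Bri03} and of Conca, De Negri, and Gorla \cite[Proposition 2.4 and Theorem 4.6]{CDG22}. We include a direct proof, in the spirit of the bound in \cite[Proposition 1.5]{HL24}. The new part of the argument is the passage from this linearity to the splitting of circuits.

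\begin{remark}
We work over $\CC$, but the proofs apply over any algebraically closed field; for the two cited inputs in this generality, see \cite[Chapters 15 and 16]{MS05}. Other fields are handled by extending scalars.
\end{remark}

Section~\ref{sec:grobner} recalls circuit polynomials and proves Theorem~\ref{thm:criterion}. Section~\ref{sec:tools} establishes linearity and draws its consequences for blocks and chords. Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}.

\section{Circuits and Gr\"obner bases}\label{sec:grobner}

This section concerns general ideals in $\CC[a_1,\dotsc,a_N]$. We abbreviate $U\cup\{e\}$ and $U\setminus\{e\}$ to $U+e$ and $U-e$.

\subsection{Circuit polynomials}

If $X$ is integral, then a set is independent exactly when the corresponding coordinates are algebraically independent in the function field of $X$. In particular, every maximal independent set has $\dim X$ elements. The following fact is standard.

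\begin{lemma}\label{lem:circuit}
Let $X$ be integral, let $U$ be independent, and let $U+e$ be dependent. Then $U+e$ contains a unique circuit $C$. We have $e\in C$, and $I_X\cap\CC[U+e]$ is generated by an irreducible polynomial $f_C$ with spread $C$.
\end{lemma}

\begin{proof}
The prime $I_X\cap\CC[U+e]$ has height $1$, so it has an irreducible generator $f$. The spread of a nonzero multiple of $f$ contains $\spr(f)$. Hence a subset of $U+e$ is dependent exactly when it contains $\spr(f)$.
\end{proof}

The \textbf{circuit polynomial} $f_C$ also generates $I_X\cap\CC[C]$, so up to a scalar it depends only on $C$.

\subsection{A counting proof of the criterion}

The first inequality below is proved by Smolensky's polynomial argument for the Sauer--Shelah lemma \cite{Smo97}, and the second by interpolation.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Write $\Delta=\Delta(f_1,\dotsc,f_r)$, and fix a term order and an integer $d\ge1$. Let $\Lambda=\{0,\dotsc,d\}^N$, and let $V$ be the span of the monomials $a^u$ with $u\in\Lambda$. Let $\Lambda_\Delta$ be the set of $u\in\Lambda$ whose support lies in $\Delta$. Let $M$ be the set of $u\in\Lambda$ such that $a^u$ is not the leading monomial of any product $a^vf_k$ lying in $V$. We claim that
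\begin{equation}\label{eq:count}
|M|\le|\Lambda_\Delta|\le\dim V/(I_X\cap V).
\end{equation}
Granting this, the nonzero elements of $I_X\cap V$ have $\dim(I_X\cap V)\le|\Lambda|-|M|$ distinct leading monomials. The products $a^vf_k\in V$ already supply $|\Lambda|-|M|$ of them, hence all of them. Since $d$ is arbitrary, the $f_k$ are a Gr\"obner basis.

For the first inequality, given $i\in\spr(f_k)$, put $b_{k,i}=0$ if $a_i$ divides $\ini(f_k)$, and $b_{k,i}=d$ otherwise. Suppose that $u\in\Lambda$ has $u_i\ne b_{k,i}$ for all $i\in\spr(f_k)$. As $f_k$ is squarefree-supported, $a^u/\ini(f_k)$ is then a monomial whose product with $f_k$ lies in $V$, so $u\notin M$. Thus the polynomials
$$\prod_{i\in\spr(f_k)}(t_i-b_{k,i})\quad(k\in[r])\qquad\text{and}\qquad\prod_{s=0}^d(t_i-s)\quad(i\in[N])$$
vanish on $M\subset\mathbb{Q}^N$. They let us rewrite any monomial $t^u$ with $u\notin\Lambda_\Delta$, as a function on $M$, in terms of monomials of lower degree. So the $t^u$ with $u\in\Lambda_\Delta$ span the space of functions $M\to\mathbb{Q}$, and $|M|\le|\Lambda_\Delta|$.

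For the second inequality, take indeterminates $c_{i,s}$ for $i\in[N]$ and $s\in[d]$, and let $L$ be an algebraic closure of the field they generate over $\CC$. Let $u\in\Lambda_\Delta$ have support $U$. Since $U$ is independent, $I_X$ generates a proper ideal of $\CC(U)[a_i:i\notin U]$. By the Nullstellensatz, there is a point $p_u\in X(L)$ whose $i$th coordinate is $c_{i,u_i}$ for $i\in U$, and whose other coordinates are algebraic over the field generated by these. For $i\notin U$, the $i$th coordinate is therefore different from every $c_{i,s}$. For $v\in\Lambda_\Delta$, set
$$h_v=\prod_{i=1}^N\ \prod_{s\in[d],\ s\ne v_i}(a_i-c_{i,s})\in V\otimes L.$$
Then $h_v(p_u)\ne0$ if and only if $v$ agrees with $u$ on the support of $u$. If $\Lambda_\Delta$ is ordered by size of support, the matrix $(h_v(p_u))$ is triangular with nonzero diagonal. So the $h_v$ are linearly independent modulo $(I_X\cap V)\otimes L$, which proves \eqref{eq:count}.

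Finally, let $U$ be a facet. For each $e\notin U$, some $f_k$ has $e\in\spr(f_k)\subset U+e$, and this is a linear equation for $a_e$ over $\CC(U)$. Hence the nonzero ring $\CC[X]\otimes_{\CC[U]}\CC(U)$ equals $\CC(U)$.
\end{proof}

\section{Algebraic tools}\label{sec:tools}

We now turn to the circuits of $X_w$. We use the following two results, valid for every $w\in S_n$.
\begin{enumerate}
\item The variety $X_w$ is irreducible of dimension $n^2-\ell(w)$, and its ideal $I_w$ is generated by the Fulton generators \cite[Proposition 3.3 and Lemma 3.10]{Ful92}.
\item For the $\mathbb{Z}^n$-grading by rows, the multidegree of $X_w$ is $\mathfrak{S}_w(x)$. Thus, for any term order,
\begin{equation}\label{eq:KM}
\mathfrak{S}_w(x)=\sum_{|U|=\dim X_w}m_U\prod_{(i,j)\notin U}x_i,
\end{equation}
where $m_U\ge0$ is the multiplicity of the scheme defined by $\ini(I_w)$ along the coordinate subspace $\mathbb{A}^U$ \cite[Theorem A and Theorem 1.7.1]{KM05}.
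\end{enumerate}
A multidegree depends only on the graded Hilbert series, so \eqref{eq:KM} still holds after a linear change of variables within a row. The rank conditions show that $X_w$ is preserved by scaling a row or column, and by adding a row to a later row. They also show that transposition takes $X_w$ to $X_{w^{-1}}$.

\medskip

For the rest of the paper, $w$ satisfies the hypothesis of Theorem~\ref{thm:main}. This hypothesis is symmetric in $w$ and $w^{-1}$, so every statement about rows has a counterpart for columns. Write $\bar f$ for the image of a polynomial $f$ in the function field of $X_w$, and $K_U$ for the subfield generated over $\CC$ by the $\bar a_e$ with $e\in U$. Let $\row(U)$ and $\col(U)$ be the sets of rows and columns meeting $U$.

Put $E=[n]^2\setminus\dom(w)$. A circuit is either a single element of $\dom(w)$ or a subset of $E$. By (1), $\dom(w)$ is a union of rectangles $[p]\times[q]$, so $E$ is closed under moving south or east. In particular,
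\begin{equation}\label{eq:corner}
\text{if }(i,j),(i',j')\in E,\text{ then }(i,j')\in E\text{ or }(i',j)\in E.
\end{equation}
The \textbf{closure} of $U\subset E$ is $\cl(U)=\{e\in E:\bar a_e\text{ is algebraic over }K_U\}$. A \textbf{chord} of a circuit $C\subset E$ is an element of $\cl(C)\setminus C$.

\subsection{Linearity in rows and columns}

The hypothesis on $w$ enters only through the next result.

\begin{proposition}\label{prop:linear}
For every circuit $C$, the polynomial $f_C$ is homogeneous of degree $1$ in each row and each column that meets $C$.
\end{proposition}

\begin{proof}
Let $e\in C$ lie in row $i$. Scaling this row preserves $I_w\cap\CC[C]=(f_C)$, so $f_C$ is homogeneous of some degree $d\ge1$ in row $i$. Make a general linear change of the variables of $C$ in row $i$, and work in the new coordinates. The subring $\CC[C]$ is unchanged, and $f_C$ now has degree $d$ in $a_e$. So $C-e$ is still independent. Extend it to a maximal independent set $U$. Then $I_w\cap\CC[U+e]=(f_C)$ by Lemma~\ref{lem:circuit}.

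Take a lexicographic order in which the variables of $U$ are the smallest and $a_e$ comes next. An element of $I_w$ whose leading monomial lies in $\CC[U+e]$ lies in that ring itself, so it is a multiple of $f_C$. As $a_e^d$ divides $\ini(f_C)$, we get
$$\ini(I_w)\subset(a_e^d)+(a_b:b\notin U+e).$$
Hence $m_U\ge d$ in \eqref{eq:KM}, which forces $d=1$. For columns, use $w^{-1}$.
\end{proof}

Thus $f_C$ is squarefree-supported, and each of its monomials is a perfect matching between $\row(C)$ and $\col(C)$. Moreover, \emph{a row or column which meets a circuit $C\subset E$ meets it at least twice}. Otherwise some $a_e$ with $e\in E$ would divide the irreducible polynomial $f_C$, and so would lie in $I_w$.

\subsection{Blocks}

We show that the closure of a circuit contains a dependent block, and that the circuits which are blocks come from CDG generators.

\begin{lemma}\label{lem:free}
Let $C\subset E$ be a circuit which meets row $i$. The elements $\bar a_{i,j}$ with $(i,j)\in E\setminus\cl(C)$ are algebraically independent over $K_C$.
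\end{lemma}

\begin{proof}
Otherwise, let $T$ be a minimal set of such positions which is algebraically dependent over $K_C$. Since $T$ is disjoint from $\cl(C)$, it has two distinct elements $s$ and $s'$. Let $Y$ be the part of $C$ outside row $i$. It is a proper subset of $C$, so it is independent.

For each $c\in C$, the field $K_C$ is algebraic over $K_{C-c}$. So $(C-c)\cup T$ is dependent, but it becomes independent when any element of $T$ is removed. It therefore contains a circuit which contains $T$. By Proposition~\ref{prop:linear}, the polynomial of this circuit has the form
$$\sum_{t\in T}\mu_ta_t+\nu,\qquad 0\ne\mu_t\in\CC[Y-c],\quad \nu\in\CC[C].$$
The ratio $\mu_s/\mu_{s'}\in\CC(Y)\cong K_Y$ is the same for all $c$. Indeed, from two relations with different ratios we could eliminate $\bar a_{s'}$ without eliminating $\bar a_s$, contradicting the minimality of $T$. This rational function therefore involves none of the variables $a_c$, so it is constant. But by Proposition~\ref{prop:linear}, $\mu_s$ has degree $0$ in the column of $s$, while $\mu_{s'}$ has degree $1$ in that column.
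\end{proof}

\begin{lemma}\label{lem:block}
The closure of a circuit $C\subset E$ contains a dependent block.
\end{lemma}

\begin{proof}
Let $P=\row(C)$, let $p=\max P$, and let $Q=\{j:(p,j)\in C\}$. We show that $B=(P\times Q)\cap E$ works. Write $f_C=\sum_{j\in Q}\lambda_ja_{p,j}$. Each $\lambda_j$ is a nonzero polynomial in a proper subset of the variables of $C$, so $\bar\lambda_j$ is a nonzero element of $K_C$. Adding an earlier row to row $p$ preserves $I_w$, and hence
\begin{equation}\label{eq:kernel}
\sum_{j\in Q}\bar\lambda_j\bar a_{i,j}=0\qquad\text{for all }i\in P.
\end{equation}
If some $(i,j)\in B$ were outside $\cl(C)$, then \eqref{eq:kernel} would be a nontrivial relation among the elements in Lemma~\ref{lem:free}, with coefficients algebraic over $K_C$. So $B\subset\cl(C)$.

By \eqref{eq:kernel}, the columns of the matrix $(\bar a_{i,j})_{i\in P,\,j\in Q}$ are linearly dependent. Its entries outside $B$ are zero. A monomial of $f_C$ matches the columns in $Q$ to distinct rows, using positions in $B$. The vanishing of the minor on these rows is then a nontrivial relation among the entries in $B$.
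\end{proof}

\begin{lemma}\label{lem:CDG}
If a circuit $B$ is a block, then a scalar multiple of $f_B$ lies in $\CDG(w)$.
\end{lemma}

\begin{proof}
We have $B=(\row(B)\times\col(B))\cap E$. Setting all variables outside $B$ to zero fixes $f_B\in I_w$, so it sends some Fulton generator to a nonzero polynomial $g$. That minor can only use rows in $\row(B)$ and columns in $\col(B)$, so the variables which it loses are exactly those in $\dom(w)$. Hence $g\in I_w\cap\CC[B]=(f_B)$, and $\deg g\le|\row(B)|=\deg f_B$. So $g$ is a scalar multiple of $f_B$. Being irreducible, it is a CDG generator.
\end{proof}

\subsection{Chords}

The last tool restricts the circuits which can be formed with one chord. It comes down to the fact that a composition of affine functions is affine.

\begin{lemma}\label{lem:chord}
Let $C,C'\subset E$ be circuits with $C'\setminus C=\{e\}$, where $e=(\alpha,\beta)$. If $(i,\beta)\in C$, then $C'$ contains all or none of the elements of $C$ in row $i$. If $(\alpha,j)\in C$, then $C'$ contains all or none of the elements of $C$ in column $j$.
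\end{lemma}

\begin{proof}
We prove the statement about rows. Since $e$ is a chord of $C$, Lemma~\ref{lem:circuit} shows that for each $b\in C$ there is a unique circuit $C_b\subset C-b+e$, and that $e\in C_b$. Put $c=(i,\beta)$, and note that $i\ne\alpha$. It is enough to show that $C_c$ misses row $i$. For if $C'$ omits some $b\in C$ in row $i$, then uniqueness gives $C'=C_b=C_c$.

Suppose that $C_c$ meets row $i$. By Proposition~\ref{prop:linear}, some monomial of $f_{C_c}$ is divisible by $a_ea_b$, where $b\in C-c$ is in row $i$. Let $Y=C-b-c$. The positions $c$ and $b$ share a row, and $e$ and $c$ share a column. Proposition~\ref{prop:linear}, applied to $f_C$ and to $f_{C_b}$, therefore gives
$$\bar a_c\in K_Y+K_Y\,\bar a_b\qquad\text{and}\qquad\bar a_e\in K_Y+K_Y\,\bar a_c.$$
So $\bar a_e\in K_Y+K_Y\,\bar a_b$. Clearing denominators, we obtain a nonzero element of $I_w\cap\CC[C-c+e]$ of total degree $1$ in $a_e$ and $a_b$. By Lemma~\ref{lem:circuit} it is a multiple of $f_{C_c}$, which has total degree $2$ in these variables. This is a contradiction.
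\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We deduce Theorem~\ref{thm:main} from the following statement, which plays the role of \cite[Theorem 5.2]{HL24}.

\begin{theorem}\label{thm:circuits}
For every circuit $C$ of $X_w$, the set $\mathcal{R}_w$ contains a nonzero scalar multiple of $f_C$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The spread of an element of $\mathcal{R}_w$ is dependent, and by Theorem~\ref{thm:circuits} every circuit is such a spread. So $\Delta(f:f\in\mathcal{R}_w)$ and $\Delta(f_C:C\text{ a circuit})$ are both the complex of independent sets, whose facets have $\dim X_w=n^2-\ell(w)$ elements. The $f_C$ are squarefree-supported by Proposition~\ref{prop:linear}. By Theorem~\ref{thm:criterion}, the coefficient of $z^{U^c}$ in $\mathfrak{F}_w(z)$ is $1$ for each facet $U$, and the $f_C$ are a universal Gr\"obner basis. Hence so is $\mathcal{R}_w$.
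\end{proof}

To prove Theorem~\ref{thm:circuits}, we first find a block to cut off from a given circuit, and then we show that a circuit remains.

\begin{lemma}\label{lem:find}
For every circuit $C\subset E$, there is a block $B$ which is a circuit and satisfies $|B\setminus C|\le1$.
\end{lemma}

\begin{proof}
Choose an inclusion-minimal $T\subsetneq C$ such that $Z=\cl(T)\setminus T$ is nonempty. This is possible because $c\in\cl(C-c)$ for $c\in C$. By minimality, $T+e$ is a circuit for every $e\in Z$. In particular, $T$ meets the row and the column of every element of $Z$.

Suppose that $e=(\alpha,\beta)$ and $e'=(\alpha',\beta')$ are distinct elements of $Z$. The circuit $T+e$ contains some but not all of the elements of the circuit $T+e'$ in row $\alpha'$, and likewise in column $\beta'$. By Lemma~\ref{lem:chord}, neither $(\alpha',\beta)$ nor $(\alpha,\beta')$ lies in $T+e'$. In particular, $\beta\ne\beta'$ and $\alpha\ne\alpha'$. So no two elements of $Z$ share a row or column, and thus $(\alpha',\beta)$ and $(\alpha,\beta')$ do not lie in $Z$ either. By \eqref{eq:corner}, every block containing $e$ and $e'$ contains one of these two positions.

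It follows that a block contained in $\cl(T)=T\cup Z$ has at most one element in $Z$. Since $\cl(T)$ is the closure of any of the circuits $T+e$, it contains a dependent block $B$ by Lemma~\ref{lem:block}. Then $B\subset T+e$ for some $e\in Z$. As $T+e$ is a circuit, $B=T+e$.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $B,C\subset E$ be circuits such that $B$ is a block and $B\setminus C=\{e\}$. Then there is a circuit $C'\subset C+e$ with $C'\cap B=\{e\}$.
\end{lemma}

\begin{proof}
Write $e=(\alpha,\beta)$, and let $p=\max(\row(B)\setminus\{\alpha\})$ and $q=\max(\col(B)\setminus\{\beta\})$. Every column of $B$ has an element outside row $\alpha$, and $E$ is closed under moving south. So $(p,j)\in B-e\subset C$ for all $j\in\col(B)$. Likewise, $(i,q)\in C$ for all $i\in\row(B)$.

Since $e$ is a chord of $C$, there is a circuit $C'\subset C-(p,q)+e$, and it contains $e$. As $(p,\beta)$ and $(\alpha,q)$ lie in $C$, Lemma~\ref{lem:chord} shows that $C'$ misses row $p$ and column $q$.

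Now let $(i,j)\in B-e$. One of $(i,\beta)$ and $(\alpha,j)$ lies in $B-e\subset C$: this is clear if $i=\alpha$ or $j=\beta$, and otherwise it follows from \eqref{eq:corner}. In the first case, $C'$ omits $(i,q)$, so it misses row $i$ by Lemma~\ref{lem:chord}. In the second, $C'$ omits $(p,j)$, so it misses column $j$. Either way, $(i,j)\notin C'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circuits}]
We induct on $|C|$. The variables indexed by $\dom(w)$ lie in $\CDG(w)$, so assume that $C\subset E$. Take $B$ as in Lemma~\ref{lem:find}. By Lemma~\ref{lem:CDG}, some scalar multiple $f_2$ of $f_B$ lies in $\CDG(w)$. If $B\subset C$, then $B=C$ and we are done.

Otherwise $B\setminus C=\{e\}$, and we take $C'$ as in Lemma~\ref{lem:cut}. The circuit $B$ has further elements in the row and in the column of $e$. These lie in $C\setminus C'$, so $|C'|<|C|$. By induction, a nonzero scalar multiple $f_1$ of $f_{C'}$ lies in $\mathcal{R}_w$. Write $f_k=a_eg_k+r_k$, and consider
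$$h=\mathrm{merge}_e(f_1,f_2)=f_1g_2-f_2g_1=r_1g_2-r_2g_1.$$
This is nonzero, because the irreducible polynomial $f_1$ divides neither $f_2$ nor $g_1$. It lies in $I_w\cap\CC[C]=(f_C)$, and it is squarefree-supported because $C'-e$ and $B-e$ are disjoint. As $f_C$ involves every variable of $C$, it follows that $h$ is a scalar multiple of $f_C$.

If a row or column not containing $e$ met both $C'$ and $B$, then $f_1g_2$ and $f_2g_1$ would be homogeneous of degree $2$ in it. So would $f_C$, contradicting Proposition~\ref{prop:linear}. The merge is therefore admissible, and $h\in\mathcal{R}_w$.
\end{proof}

\end{document}
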